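\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\fa}{\mathtt{forall}}
\newcommand{\fe}{\mathtt{forall}^{\mathrm e}}
\newcommand{\fv}{\mathtt{forall}^{\mathrm v}}
\newcommand{\true}{\textbf{true}}
\newcommand{\false}{\textbf{false}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\out}{\operatorname{out}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Trade-offs for $k$-connectivity in graph timelines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider interval queries about a sequence of $n$-vertex graphs $G_1,\ldots,G_t$, known in advance, in which consecutive graphs differ in one edge. For a fixed integer $k$, the queries are:
\begin{itemize}
\item $\fe_k(u,v,a,b)$ -- does each of $G_a,\ldots,G_b$ contain $k$ edge-disjoint $u$--$v$ paths?
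\item $\fv_k(u,v,a,b)$ -- does each of $G_a,\ldots,G_b$ contain $k$ internally vertex-disjoint $u$--$v$ paths?
\end{itemize}
Karczmarz and Łącki supported $\fe_1$ and $\fe_2$ with $O(m+t\log n)$ preprocessing time and $O(\log n)$ query time, where $m$ counts the edges present throughout. They left biconnectivity open. We obtain the same bounds for both queries and every fixed $k$. More generally, for every $2\le B\le n$ we achieve query time $O(\log_B n)$ after deterministic preprocessing in $O(m+tB\log_B n)$ time. This trade-off between space and query time is optimal for deterministic cell-probe data structures whenever $B\ge\log^\epsilon n$. We also prove a matching bound for all $B$ in a restricted model.
\end{abstract}

\section{Introduction}

A \emph{graph timeline}, introduced by Łącki and Sankowski~\cite{LS}, records the history of a network. It consists of undirected graphs $G_1,\ldots,G_t$ on the same $n$ vertices, where each step inserts or removes one edge. The whole history is available for preprocessing. Afterwards, queries about arbitrary vertices and periods of time have to be answered one at a time. We study two such queries:
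\begin{itemize}
\item $\fe_k(u,v,a,b)$ --- are $u$ and $v$ joined by $k$ edge-disjoint paths in $G_i$ for all $i\in[a,b]$?
\item $\fv_k(u,v,a,b)$ --- are $u$ and $v$ joined by $k$ internally vertex-disjoint paths in $G_i$ for all $i\in[a,b]$?
\end{itemize}
The paths may depend on $i$. As in~\cite{KL}, an $\langle f,g\rangle$ data structure has preprocessing time $f$ and query time $g$, and $m$ is the number of edges common to all the graphs.

Karczmarz and Łącki~\cite{KL}, improving on~\cite{LS}, gave $\langle O(m+t\log n),O(\log n)\rangle$ data structures for $\fe_1$ and $\fe_2$. They asked two questions about this result. The first is whether it extends to biconnectivity, that is, to $\fv_2$. Their method assigns fingerprints to equivalence classes, and biconnectivity is not transitive. The second is whether queries can be made faster within the same preprocessing time.

We answer the first question positively, for edge and vertex connectivity of every fixed order. Towards the second, we determine the optimal query time for all space bounds from $t\log^{1+\epsilon}n$ upwards, and give a negative answer in a restricted model.

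\subsection{Related work}

Higher connectivity has been studied in the fully offline setting, where each query concerns one graph and is known in advance. Building on Eppstein's divide-and-conquer scheme~\cite{Epp}, Peng, Sandlund and Sleator~\cite{PSS} handle edge and vertex connectivity for $k\le3$ in $O(\log n)$ time per operation. Chalermsook et al.~\cite{CDK} handle edge connectivity for every fixed $k$ in polylogarithmic time per operation. These algorithms repeatedly shrink the graph while preserving small cuts between terminals. Sparsifiers of this kind for vertex cuts were constructed in almost linear time in~\cite{SY}. This approach needs the queried vertices to be terminals, and it does not aggregate answers over an interval.

For a single graph, the $k$-vertex-connectivity relation has a short description: it can be encoded by vertex labels of $O(\log n)$ bits for fixed $k$~\cite{KKKP}, and in fact of $O(k\log n)$ bits~\cite{HL}. Korhonen~\cite{Kor} showed how to decompose a graph along its separators of size less than $k$ in linear time. His theorem is the only substantial result that we use as a black box.

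\subsection{Our results}

For every fixed $k$ and every $2\le B\le n$, we give deterministic
\[
\langle O(m+tB\log_B n),\ O(\log_B n)\rangle
\]
data structures for $\fe_k$ and $\fv_k$ (Theorem~\ref{t:main}). They occupy $O(tB\log_B n)$ words, and all bounds are worst-case. The hidden constants grow quickly with $k$. The table shows three choices of $B$.
\begin{center}
\begin{tabular}{llll}
\hline
 & queries & preprocessing & query time\\
\hline
\cite{KL} & edge, $k\le2$ & $O(m+t\log n)$ & $O(\log n)$\\
$B=2$ & edge and vertex, fixed $k$ & $O(m+t\log n)$ & $O(\log n)$\\
$B=\log^\epsilon n$ & edge and vertex, fixed $k$ & $O(m+t\log^{1+\epsilon}n)$ & $O(\log n/\log\log n)$\\
$B=n^\epsilon$ & edge and vertex, fixed $k$ & $O(m+tn^\epsilon)$ & $O(1)$\\
\hline
\end{tabular}
\end{center}

The construction has two ingredients. The first is a \emph{reduction}, which shrinks a graph around its terminals and translates any pair of vertices, terminal or not, into an equivalent pair of the smaller graph in constant time. It treats small pieces with small boundary in the manner of protrusion replacement~\cite{BFL}. It treats highly connected parts by local exploration, as in recursive understanding~\cite{KT}.

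The second ingredient replaces fingerprints. The relation ``$u$ and $v$ cannot be separated by fewer than $k$ other vertices'' has a closure property that survives intersection. Every relation with this property is a union of disjoint cliques and a sparse graph. Representations of this kind are close to the labelings of~\cite{KKKP,HL}. We show how to compute one in linear time from an implicit description of the relation, using the scan of Nagamochi and Ibaraki~\cite{NI}. Thus we can intersect these relations repeatedly without any growth in size.

We then show that deterministic data structures with $S$ cells of $w$ bits need $\Omega(\log n/\log(Sw/t))$ probes per query (Theorem~\ref{t:cell}). The proof adapts the butterfly argument of Pătrașcu~\cite{Pat}. Consequently, for words of polylogarithmic size, the optimal query time is
\[
\Theta\left(\frac{\log n}{\log(S/t)}\right)\qquad\text{for } t\log^{1+\epsilon}n\le S\le tn .
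\]
For $S=\Theta(t\log n)$ a gap of $\log\log n$ remains, and we do not close it in the cell-probe model. We do close it for data structures that establish connectivity by following stored links inside a component, as the one in~\cite{KL} does (Theorem~\ref{t:short}).

\subsection{Organization of this paper}

Section~\ref{s:prelim} collects facts about separations. Reductions, and the tree built from them, are the subject of Section~\ref{s:ds}. Section~\ref{s:forall} adds the information needed for interval queries and completes the upper bound. The lower bounds are proved in Section~\ref{s:lower}, and Section~\ref{s:open} lists what remains open.

\section{Preliminaries}\label{s:prelim}

The graphs $G_i=(V,E_i)$ are simple and are called \emph{versions}. An edge is \emph{permanent} if it belongs to all of them. The input consists of $E_1$ and the list of changes. As in~\cite{KL}, we assume $t\ge n$. Our algorithms run on a word RAM with words of $\Omega(\log t)$ bits. The integer $k\ge1$ is fixed. Constant factors may depend on $k$, but exponents written as $O(1)$ do not.

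For a graph $H$ we put $|H|=|V(H)|+|E(H)|$, and $H+F$ denotes $H$ with the edges of $F$ added. For a vertex set $C$, the set $N(C)$ consists of the neighbors of $C$ outside $C$, and $N[C]=C\cup N(C)$.

\subsection{Separations and closed graphs}

A map $\chi\colon V(H)\to\{-1,0,1\}$ \emph{splits} the pair $u,v$ if $\chi(u)\chi(v)=-1$. It is a \emph{separation} of $H$ if it splits no edge and has fewer than $k$ zeros. We write $u\approx_H v$ if no separation of $H$ splits $u,v$. By Menger's theorem, two distinct non-adjacent vertices satisfy $u\approx_H v$ iff they are joined by $k$ internally vertex-disjoint paths.

We identify reflexive symmetric relations with graphs. A graph $R$ is \emph{closed} if any two distinct vertices with $u\approx_R v$ are adjacent.

\begin{lemma}\label{l:closed}
For every graph $H$, the relation $\approx_H$ is closed. An intersection of closed graphs on the same vertex set is closed.
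\end{lemma}
\begin{proof}
A separation of $H$ splits no edge of $\approx_H$, so it is a separation of $\approx_H$. This gives the first claim. A pair missing from an intersection of closed graphs is split by a separation of one of them, and this is also a separation of the intersection.
\end{proof}

A set $W\subseteq V(H)$ is \emph{$s$-unbreakable} if, for every separation $\chi$, either at most $s$ vertices of $W$ have $\chi\le0$, or at most $s$ vertices of $W$ have $\chi\ge0$.

A \emph{tree decomposition} of $H$ is a tree $T$ with bags $\beta(x)\subseteq V(H)$, $x\in V(T)$, such that every edge lies in a bag and the bags containing any given vertex form a nonempty subtree. The \emph{adhesion} of a tree edge $xy$ is $\beta(x)\cap\beta(y)$. We use the following consequence of the linear-time algorithm for $k$-lean tree decompositions.

\begin{lemma}[Korhonen~\cite{Kor}]\label{l:kor}
One can compute deterministically, in $O(|H|)$ time, a tree decomposition of $H$ in which all adhesions have size less than $k$ and all bags are $k$-unbreakable.
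\end{lemma}

\subsection{Scanning and sparsification}

A \emph{scan} of $H$ visits its vertices in an order $v_1,v_2,\ldots$ defined as follows. For a vertex $v$ not among $v_1,\ldots,v_i$, let $d_i(v)=\min(k,|N(v)\cap\{v_1,\ldots,v_i\}|)$. Step $i$ visits an unvisited vertex with the largest value of $d_{i-1}$. Among vertices of value $k$, it takes one that reached this value earliest. An edge from $v_i$ to an unvisited vertex $v$ is \emph{recorded} if $d_{i-1}(v)<k$.

The recorded edges form a graph $H^*$ on $V(H)$ with at most $k|V(H)|$ edges. With one queue for each value of $d$, the scan takes linear time. The next lemma and its corollary go back to~\cite{NI,FIN}. We prove them in the form that we need.

\begin{lemma}\label{l:scan}
If $i<j$ and $d_i(v_j)=k$, then $v_i\approx_{H^*}v_j$.
\end{lemma}
\begin{proof}
Let $X$ be a set of fewer than $k$ vertices that avoids $v_i$ and $v_j$. Put
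\[
U_h=\{v_l\notin X : l>h,\ d_h(v_l)>|X\cap\{v_1,\ldots,v_h\}|\}.
\]
We show by induction that $U_h\cup(\{v_h\}\setminus X)$ lies in one component of $H^*-X$. We have $U_0=\emptyset$. If $v_h\in X$, then $U_h\subseteq U_{h-1}$. Otherwise, each $v\in U_h$ is joined to $v_h$ by a recorded edge or belongs to $U_{h-1}$. In the latter case $d_{h-1}(v_h)\ge d_{h-1}(v)$ gives $v_h\in U_{h-1}$, so again $v$ and $v_h$ are in one component. The lemma follows, as $v_j\in U_i$.
\end{proof}

\begin{corollary}\label{c:sparse}
The graphs $H$ and $H^*$ have the same separations. For every edge set $F$, the graphs $H+F$ and $H^*+F$ have the same $k$-edge-connected pairs and the same $k$-vertex-connected pairs.
\end{corollary}
\begin{proof}
By Lemma~\ref{l:scan}, the ends of an unrecorded edge are joined by $k$ internally disjoint paths in $H^*$. They therefore stay connected after the removal of any fewer than $k$ edges and other vertices. This gives the first claim and, by Menger's theorem, the second.
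\end{proof}

\begin{lemma}\label{l:torso}
Given $Y\subseteq V(H)$, one can compute in $O(|H|)$ time a graph $H\langle Y\rangle$ on $Y$ with at most $k|Y|$ edges such that:
\begin{enumerate}
\item its separations are exactly the restrictions to $Y$ of those separations of $H$ whose zeros all lie in $Y$;
\item each of its edges is an edge of $H$ or joins two neighbors of one component of $H-Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with $H[Y]$. For each component $C$ of $H-Y$, choose $\min(k,|N(C)|)$ vertices of $N(C)$ and join each of them to all other vertices of $N(C)$. A map on $Y$ with fewer than $k$ zeros splits one of these edges iff both signs occur on $N(C)$. This happens iff the map cannot be extended to $C$ without using a zero or splitting an edge. Finally, apply Corollary~\ref{c:sparse}.
\end{proof}

The first property continues to hold when the same edges on $Y$ are added to both graphs.

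\section{The data structure}\label{s:ds}

During a short period of time, only a small set $K$ of vertices is incident to changing edges. We want to pass to a graph not much larger than $K$ without losing information about any pair of vertices.

Let $K\subseteq V(H')\subseteq V(H)$. A \emph{$K$-reduction} of $H$ to $H'$ assigns an \emph{image} to every pair of distinct vertices of $H$. The image is \true, \false, or a pair of possibly equal vertices of $H'$. We require three properties.
\begin{itemize}
\item[(R1)] For every set $F$ of edges with both ends in $K$, we have $u\approx_{H+F}v$ iff the image of $u,v$ is \true{} or is a pair $u',v'$ with $u'\approx_{H'+F}v'$.
\item[(R2)] The image of a given pair can be found in constant time.
\item[(R3)] A partial map $\phi$ from $V(H)$ to $V(H')$ and a list of \emph{exceptional} pairs are stored explicitly. The image of any other pair $u,v$ is $\phi(u),\phi(v)$ if both are defined, and \false{} otherwise.
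\end{itemize}
We first construct reductions in two special situations and then combine them.

\subsection{Small pieces}

\begin{lemma}\label{l:pieces}
There is a constant $g$, depending only on $k$, with the following property. Suppose we are given disjoint, pairwise non-adjacent subsets of $V(H)\setminus K$, called \emph{pieces}, each with at most $2r$ vertices and at most $2k$ neighbors. In $O(r^{O(1)}|H|)$ time one can compute a set $Y$ and a $K$-reduction of $H$ to $H\langle Y\rangle$, where $Y$ consists of all vertices outside the pieces and at most $g$ vertices of each piece. All images are pairs of distinct vertices, and $\phi$ is total and at most $2r$-to-one.
\end{lemma}
\begin{proof}
Let $D$ be a piece and $u,v\in D$, possibly with $u=v$. A \emph{condition} is a triple $(\alpha,p,q)$, where $\alpha\colon N(D)\to\{-1,0,1\}$ and $p,q\in\{-1,0,1\}$. Consider the extensions of $\alpha$ to $N[D]$ that map $u$ to $p$ and $v$ to $q$, and split no edge with an end in $D$. The \emph{cost} of the condition for $(u,v)$ is the least number of zeros that such an extension has in $D$. We set the cost to $k$ if this number exceeds $k$ or there is no extension.

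The \emph{type} of $(u,v)$ is the vector of the costs of all conditions. There are at most $3^{2k+2}$ conditions, so the number of types in $D$ is bounded in terms of $k$. A cost and an optimal extension are found by a minimum vertex cut computation in $r^{O(1)}$ time.

In each piece, choose one representative pair for every type of a pair of distinct vertices. Also choose one representative $(x,x)$ for every type of a pair of the form $(u,u)$. For each representative and each condition of cost less than $k$, fix an optimal extension. From this piece, put into $Y$ the vertices of the representatives and the zeros of the fixed extensions. Their number is bounded by a constant $g$.

A pair inside one piece is exceptional, and its image is its representative. These images are kept in a table for each piece. The map $\phi$ is the identity outside the pieces. It sends $u\in D$ to the vertex $x\in D$ such that $(x,x)$ represents $(u,u)$.

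To check (R1), let $u',v'$ be the image of $u,v$, and let $\chi$ be a separation of $H+F$ that splits $u,v$. In each piece $D$, replace $\chi$ by one of the fixed extensions of $\chi|_{N(D)}$. If $D$ contains $u$ or $v$, use the corresponding representative, with the values that $\chi$ has on the vertices it represents. Otherwise use any representative, with its own values under $\chi$.

The replacements are independent, since no piece meets $K$ or the neighborhood of another piece. By the equality of types, they do not increase the number of zeros. We obtain a separation of $H+F$ that splits $u',v'$ and has all its zeros in $Y$. It restricts to a separation of $H\langle Y\rangle+F$.

Conversely, a separation of $H\langle Y\rangle+F$ that splits $u',v'$ extends to one of $H+F$. By the equality of types, it can be changed inside the pieces containing $u$ or $v$, without increasing the number of zeros, so that it splits $u,v$.
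\end{proof}

\subsection{Unbreakable regions}

\begin{lemma}\label{l:regions}
Let $s$ be a constant and $K\subseteq Z\subseteq V(H)$. Suppose $V(H)\setminus Z$ is partitioned into pairwise non-adjacent \emph{regions} $D_1,\ldots,D_p$ such that each $N[D_j]$ is $s$-unbreakable. In $O(|H|)$ time one can compute a set $Y$ of size $|Z|+O(p+\sum_j|N(D_j)|)$ and a $K$-reduction of $H$ to $H\langle Y\rangle$.
\end{lemma}
\begin{proof}
Fix a region $D$. Let $J$ be the graph on $N[D]$ formed by the edges with an end in $D$. These graphs have total size $O(|H|)$. Call a vertex \emph{light} if its degree in $J$ is at most $s$. Let $\delta(u)$ be the length of a shortest walk in $J$ from $N(D)$ to $u$ in which all vertices, except possibly the last, are light. If there is no such walk, let $\delta(u)=\infty$. Only $O(|N(D)|)$ vertices have $\delta\le3s$.

A \emph{pocket} is a connected set $C\subseteq D$ with $|N(C)|<k$ and $|N[C]|\le s$. Its vertices are light, so the pockets containing a given vertex can be listed in constant time. A pocket avoids $K$. Hence, for every $F$, it defines a separation of $H+F$ that is $-1$ on $C$, $0$ on $N(C)$, and $1$ elsewhere.

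Call $u\in D$ \emph{weak} if $\delta(u)>2s$ and $u$ lies in a pocket; in that case fix one such pocket $C_u$. Call $u\in D$ \emph{remote} if $\delta(u)>3s$ and $u$ is not weak. The set $Y$ consists of $Z$ and, from each region, the vertices with $\delta\le3s$ and one remote vertex, if there is one.

The map $\phi$ is undefined on weak vertices, sends each remote vertex to the chosen one in its region, and is the identity elsewhere. The exceptional pairs are the pairs $u,v$ with $u$ weak and $v\in N[C_u]$. The image of such a pair is \false{} if the separation defined by some pocket splits it, and \true{} otherwise. All this takes linear time, and (R2) and (R3) hold. It remains to prove (R1).

Let $\chi$ be a separation of $H+F$. For each region $D$, choose a sign such that at most $s$ vertices of $N[D]$ have this sign or are zeros. Call this sign \emph{minor} and the opposite one \emph{major}. A \emph{minor component} is a component $C$ of the subgraph of $J$ induced by the vertices of minor sign. Its neighbors in $J$ are zeros, so $|N_J[C]|\le s$ and the vertices of $C$ are light. Therefore
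\begin{equation}\label{e:delta}
\delta(y)\le\delta(x)+s\qquad\text{for all } x\in C,\ y\in N_J[C].
\end{equation}
In particular, a minor component that contains a vertex with $\delta>s$ avoids $N(D)$, and so it is a pocket.

\emph{Pairs with a weak vertex $u$.} If the pair $u,v$ is not exceptional, then $C_u$ splits it, and the image \false{} is correct. For an exceptional pair we may assume $v\in N[C_u]$. We must show that if some $\chi$ splits $u,v$, then so does a pocket. Both vertices lie in $N[D]$, and one of them is minor. If it is $u$, then $\delta(u)>s$. If it is $v$, then $v$ is light, and a walk through $C_u$ gives $\delta(u)\le\delta(v)+s$, so $\delta(v)>s$. In both cases the minor component of that vertex is a pocket $C$. The other vertex is major and hence lies outside $N[C]$.

\emph{Pairs with no weak vertex.} We turn $\chi$ into a map $\chi'$ as follows. In each region $D$, \emph{retain} the minor components that contain a vertex with $\delta\le2s$. Give the major sign to every vertex of $D$ that does not lie in $N_J[C]$ for a retained component $C$. The values on $Z$ do not change.

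Every vertex of $J$ that is still minor lies in a retained component, and its neighbors in $J$ keep their values. No zero is created. Thus $\chi'$ is a separation of $H+F$. It has two further properties.
\begin{itemize}
\item By~\eqref{e:delta}, all vertices with $\delta>3s$ are major in $\chi'$. So the zeros of $\chi'$ lie in $Y$, and $\chi'(\phi(x))=\chi'(x)$ for every $x$ that is not weak.
\item If $x$ is not weak and $\chi(x)\ne0$, then $\chi'(x)=\chi(x)$. Indeed, a minor vertex outside the retained components has $\delta>2s$ and lies in a pocket, so it is weak.
\end{itemize}
If $\chi$ splits $u,v$, then $\chi'$ splits $\phi(u),\phi(v)$ and restricts to a separation of $H\langle Y\rangle+F$. Conversely, extend a separation of $H\langle Y\rangle+F$ that splits $\phi(u),\phi(v)$ to a separation $\chi$ of $H+F$. The vertices $\phi(u),\phi(v)$ are not weak, so $\chi'$ splits them, and hence it splits $u,v$.
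\end{proof}

\subsection{Reducing an arbitrary graph}

\begin{lemma}\label{l:reduce}
There is a constant $\gamma$, depending only on $k$, such that for any graph $H$, set $K\subseteq V(H)$ and integer $r\ge1$, one can compute in $O(r^{O(1)}|H|)$ time a $K$-reduction of $H$ to a graph $H'$ with
\[
|V(H')|\le\gamma\,(|K|+|V(H)|/r+1)\qquad\text{and}\qquad |E(H')|\le k|V(H')|.
\]
\end{lemma}
\begin{proof}
Put $\mu=|K|+|V(H)|/r+1$. Compute the decomposition $(T,\beta)$ of Lemma~\ref{l:kor} and root it. The \emph{top} of a vertex is the highest node whose bag contains it. The \emph{weight} of a node is the number of vertices of which it is the top.

\emph{Marking.} Proceeding bottom-up, mark a node whenever it and the descendants reachable from it through unmarked nodes, marked descendants excluded, have total weight more than $r$. This marks at most $|V(H)|/r$ nodes. Also mark the root and the tops of the vertices of $K$. Then close the marked set under lowest common ancestors.

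The resulting set $M$ has size $O(\mu)$. Each component of $T-M$ has weight at most $r$, one marked neighbor above it, and at most one below it. Call it \emph{inner} if it has one below. There are at most $|M|$ inner components.

At most $2|M|$ edges of $T$ are incident to a marked node and lie on a path between two marked nodes. Let $Z_0$ be the union of $K$ and their adhesions, so that $|Z_0|=O(\mu)$. Let $X$ be the union of the marked bags. Note that $Z_0\subseteq X$, and that a vertex lying in two marked bags belongs to $Z_0$.

Moreover, an edge $uv$ of $H[X]$ that lies in no marked bag has both ends in $Z_0$. To see this, take marked nodes $x,y$ with $u\in\beta(x)$ and $v\in\beta(y)$. All bags containing $v$ lie beyond the first edge of the path from $x$ to $y$, and one of them contains $u$. So $u$ is in the adhesion of that edge. The same argument applies to $v$.

\emph{Pieces.} Let $C$ be a component of $H-X$. The nodes whose bags meet $C$ form a subtree that avoids $M$, so they lie in one component $T_C$ of $T-M$. Hence $|C|\le r$, and $N(C)$ is covered by the at most two adhesions between $T_C$ and $M$.

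Radix sort the components by their neighborhoods. Greedily group components with equal neighborhoods into pieces of at most $2r$ vertices, so that for each neighborhood at most one piece has fewer than $r$ vertices.

A piece $D$ is \emph{ordinary} if $|D|<r$ and it contains a component $C$ such that $T_C$ is not inner. We then \emph{assign} $D$ to the marked node $x$ above one such $T_C$, so that $N(D)\subseteq\beta(x)$. The other pieces are \emph{special}. Their number is at most $|V(H)|/r+4^k|M|=O(\mu)$. Apply Lemma~\ref{l:pieces} to all the pieces, obtaining a set $Y_1$ and a reduction to $H_1=H\langle Y_1\rangle$.

\emph{Regions.} Let $Z$ be the union of $Z_0$ and the sets $N_H[D]\cap Y_1$ over all special pieces $D$. Then $|Z|=O(\mu)$. For $x\in M$, let $W_x$ be the union of $\beta(x)$ and the sets $D\cap Y_1$ over the pieces $D$ assigned to $x$. The sets $D_x=W_x\setminus Z$ partition $Y_1\setminus Z$.

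By Lemma~\ref{l:torso}, each edge of $H_1$ is an edge of $H[X]$ or has both ends in $N_H[D]$ for one piece $D$. In either case it lies within $Z$ or within some $W_x$. Hence the sets $D_x$ are pairwise non-adjacent in $H_1$, and
\[
N_{H_1}(D_x)\subseteq W_x\cap Z=\beta(x)\cap Z .
\]
Fewer than $k$ vertices of $\beta(x)$ have a top other than $x$. Thus $\sum_{x\in M}|N_{H_1}(D_x)|\le|Z|+k|M|=O(\mu)$.

We claim that $W_x$ is $s$-unbreakable in $H_1$ for $s=k+(k+2^k)g$, which does not depend on $r$. Extend a separation of $H_1$ to a separation $\chi$ of $H$. By symmetry, assume that at most $k$ vertices of $\beta(x)$ have $\chi\le0$. Fewer than $k$ pieces contain a zero. If a piece $D$ assigned to $x$ contains a negative vertex and no zero, then one of its components is entirely negative, so $\chi\le0$ on $N(D)\subseteq\beta(x)$. Ordinary pieces have distinct neighborhoods, so there are at most $2^k$ such pieces. Each piece contributes at most $g$ vertices to $W_x$, and the claim follows.

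Lemma~\ref{l:regions} now reduces $H_1$ to a graph $H'$ with $O(\mu)$ vertices. Compose the two reductions, and their maps $\phi_1$ and $\phi_2$. A pair is exceptional in the composition if it is exceptional in the first reduction, or if $\phi_1$ sends it to an exceptional pair of the second. Since $\phi_1$ is at most $2r$-to-one, these pairs can be listed in $O(r^2|H|)$ time.
\end{proof}

\subsection{The tree}\label{s:tree}

Call a sequence $G_1,\ldots,G_L$ of graphs on one vertex set \emph{compact} if it involves $O(L)$ vertices and edges in total, and consecutive graphs differ in $O(1)$ edges. We work with the relations $\approx_{G_i}$ of a compact sequence until Section~\ref{s:general}.

Let $\Delta\ge2$ be an integer. Repeat the last graph until the length is a power of $\Delta$, and form a complete $\Delta$-ary tree of intervals with one leaf for each version. For a node $P$, let $F_P$ be the set of edges that belong to some but not all versions in $P$, and let $K_P$ be the set of their ends. Then $|K_P|\le c_0|P|$ for a constant $c_0$.

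We give each node $P$ a graph $H_P$ with $K_P\subseteq V(H_P)$, and write
\[
H_{P,i}=H_P+(E_i\cap F_P)\qquad\text{for } i\in P .
\]
At the root, $H_P$ consists of all vertices and the permanent edges, so $H_{P,i}=G_i$. Let $Q$ be a child of $P$. The graph $H_P+(E_i\cap(F_P\setminus F_Q))$ is the same for all $i\in Q$. Apply Lemma~\ref{l:reduce} to it with $K=K_Q$ and $r=\lceil2\gamma\Delta\rceil$. Call the result $H_Q$ and store the reduction. By (R1), for all $i\in Q$,
\begin{equation}\label{e:image}
u\approx_{H_{P,i}}v\iff\text{the image of $u,v$ is \true{} or is a pair in $\approx_{H_{Q,i}}$.}
\end{equation}
The vertices of $H_Q$ are renumbered consecutively, and the changes within $Q$ are passed down under the new names.

\begin{lemma}\label{l:tree}
We have $|H_P|=O(|P|)$ for every node $P$. The tree can be built in $O(\Delta^{O(1)}L\lceil\log_\Delta L\rceil)$ time.
\end{lemma}
\begin{proof}
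Lemma~\ref{l:reduce} gives $|V(H_Q)|\le\gamma(c_0+1)|Q|+|V(H_P)|/(2\Delta)$. Choose a constant $c_1\ge2\gamma(c_0+1)$ such that $|V(H_P)|\le c_1|P|$ holds at the root. By induction it holds everywhere, and the number of edges is $O(|P|)$ as well. The $\Delta$ reductions at $P$ take $O(\Delta^{O(1)}|P|)$ time, and the intervals on one level have total length at most $\Delta L$.
\end{proof}

\section{Answering $\fa$ queries}\label{s:forall}

For a node $P$ and an interval $I\subseteq P$, let $R_{P,I}$ be the intersection of the relations $\approx_{H_{P,i}}$ over all $i\in I$. By Lemma~\ref{l:closed}, it is a closed graph on $V(H_P)$. Our task is to test adjacency in $R_{P,I}$ when $P$ is the root. These graphs may be dense, so we never list their edges.

\subsection{Normal forms}

A \emph{normal form} of a graph $R$ on $\{1,\ldots,\nu\}$ gives each vertex $v$ a number $\cl(v)\in[1,\nu]$ and a set $\out(v)$ of at most $2k-2$ vertices, such that distinct vertices $u,v$ are adjacent iff
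\[
\cl(u)=\cl(v)\quad\text{or}\quad u\in\out(v)\quad\text{or}\quad v\in\out(u).
\]
For $k=1$, the numbers $\cl(v)$ play the role of the fingerprints of~\cite{KL}.

A \emph{description} of $R$ consists of a constant-time adjacency test, a list $\mathcal E$ of pairs, and two sets $A(v),A'(v)$ of $O(1)$ labels for each vertex $v$. A label is a tuple of $O(1)$ integers of size $O(\nu)$. For distinct $u,v$ with $\{u,v\}\notin\mathcal E$, we require that $u$ and $v$ are adjacent iff $A(u)\cap A'(v)\ne\emptyset$.

\begin{lemma}\label{l:normal}
Given a description of a closed graph $R$ on $\nu$ vertices, one can compute a normal form of $R$ in $O(\nu+|\mathcal E|)$ time.
\end{lemma}
\begin{proof}
We first perform a scan of $R$. Call a vertex \emph{active} if it is unvisited and its value $d$ is less than $k$. Rename the labels by radix sort. For each label, keep a doubly linked list of the active vertices $v$ that have this label in $A'(v)$.

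When $u$ is visited, examine its partners in $\mathcal E$ and the lists of the labels in $A(u)$. This finds all active neighbors of $u$. Each vertex met in a list is met $O(1)$ times in this step, and it is either a partner of $u$ in $\mathcal E$ or has its value increased. A value increases at most $k$ times, so the scan takes $O(\nu+|\mathcal E|)$ time.

Let $\sigma(j)$ be the least $i<j$ with $d_i(v_j)=k$, and let $\sigma(j)=j$ if there is none. We use three facts.
\begin{enumerate}
\item The vertex $v_j$ has at most $k-1$ neighbors $v_i$ with $i<\sigma(j)$, and these edges are recorded.
\item The vertex $v_j$ is adjacent to every $v_i$ with $\sigma(j)\le i<j$. This follows from Lemma~\ref{l:scan}, because $R$ is closed.
\item The function $\sigma$ is nondecreasing. Indeed, let $j<j'$. If $\sigma(j')\ge j$, then $\sigma(j')\ge\sigma(j)$. Otherwise $v_{j'}$ already had value $k$ when $v_j$ was chosen, and the tie-breaking rule gives $\sigma(j)\le\sigma(j')$.
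\end{enumerate}

Cut the order into \emph{runs}, starting a new run at $v_j$ exactly when $\sigma(j)>j-k$. We show by induction that each run is a clique. A vertex $v_j$ that continues a run is adjacent to the $k$ preceding vertices. Either these include all earlier vertices of the run, or they are $k$ common neighbors of $v_j$ and any other earlier vertex of the run. Two vertices with $k$ common neighbors cannot be split, so they are adjacent in $R$.

If $v_j$ belongs to the run starting at $v_a$, then $\sigma(j)\ge\sigma(a)>a-k$. Its neighbors in earlier runs are therefore at most $k-1$ vertices before position $\sigma(j)$, and the at most $k-1$ vertices $v_i$ with $\sigma(j)\le i<a$. Let these form $\out(v_j)$, and put $\cl(v_j)=a$.
\end{proof}

\begin{lemma}\label{l:ranges}
Within the time bound of Lemma~\ref{l:tree}, one can compute a normal form of $R_{P,I}$ for every internal node $P$ and every union $I$ of consecutive children of $P$.
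\end{lemma}
\begin{proof}
A normal form yields a description with $\mathcal E=\emptyset$:
\begin{align*}
A(v)&=\{(0,\cl(v)),(1,v)\}\cup\{(2,x):x\in\out(v)\},\\
A'(v)&=\{(0,\cl(v)),(2,v)\}\cup\{(1,x):x\in\out(v)\}.
\end{align*}
Note that $A(v)$ meets $A'(v)$. Given two normal forms, the sets $A_1(v)\times A_2(v)$ and $A'_1(v)\times A'_2(v)$ describe the intersection of the two graphs. By Lemmas~\ref{l:closed} and~\ref{l:normal}, two closed graphs in normal form can thus be intersected in linear time, and the result is again in normal form.

We proceed bottom-up. At a leaf $Q$, the graph $R_{Q,Q}$ has constant size and is handled by brute force. Let $Q$ be a child of $P$, with a normal form of $R_{Q,Q}$ already known. The image of a pair does not depend on $i\in Q$. So, by~\eqref{e:image}, a pair is in $R_{P,Q}$ iff its image is \true{} or lies in $R_{Q,Q}$.

This is a constant-time adjacency test for $R_{P,Q}$. To complete a description, let $\mathcal E$ be the list of exceptional pairs, and give $v$ the sets $A(\phi(v))$ and $A'(\phi(v))$, or empty sets if $\phi(v)$ is undefined. Since $R_{P,Q}$ is closed, Lemma~\ref{l:normal} produces its normal form in $O(\Delta^{O(1)}|P|)$ time. All unions of consecutive children are then handled by $O(\Delta^2)$ intersections, each taking $O(|P|)$ time.
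\end{proof}

\begin{lemma}\label{l:query}
For a compact sequence, after $O(\Delta^{O(1)}L\lceil\log_\Delta L\rceil)$ preprocessing time, one can decide in $O(\lceil\log_\Delta L\rceil)$ time whether $u\approx_{G_i}v$ for all $i\in[a,b]$. For $[a,b]=[1,L]$, constant time suffices.
\end{lemma}
\begin{proof}
We test whether a pair belongs to $R_{P,I}$, starting at the root. A pair of equal vertices is accepted. Otherwise, the children of $P$ contained in $I$ are consecutive, and one lookup in a normal form covers them all. At most two other children $Q$ meet $I$. For each of them we compute the image of the pair. If it is not \true{} or \false, we recurse on it with the interval $I\cap Q$. The answer is the conjunction of these tests, by~\eqref{e:image}.

Every visited node other than the root contains $a$ or $b$. So we visit at most two nodes on each level, spending constant time in each. A query about the whole sequence is one lookup at the root.
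\end{proof}

\subsection{Arbitrary timelines}\label{s:general}

\begin{theorem}\label{t:main}
For every fixed $k\ge1$ and every $2\le B\le n$, there are deterministic $\langle O(m+tB\log_B n),O(\log_B n)\rangle$ data structures for $\fe_k$ queries and for $\fv_k$ queries. They use $O(tB\log_B n)$ words.
\end{theorem}
\begin{proof}
First consider a compact timeline of length $L\le n^2$. For each edge $e=xy$ that ever occurs, create a new vertex $z_e$.

For $\fv_k$, replace $e$ by the path $x,z_e,y$ in every version that contains $e$. The original vertices become pairwise non-adjacent, so on them $\approx$ is exactly the $k$-vertex-connectivity relation of the original version.

For $\fe_k$, additionally replace each original vertex by a clique of $k$ copies, all with the same neighbors outside the clique. Removing fewer than $k$ vertices leaves a copy of every vertex. Thus the first copies of $u$ and $v$ can be split iff fewer than $k$ edges separate $u$ from $v$ in the original version.

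Both transformations give compact sequences. Let $c\ge1$ bound the exponent of $\Delta$ in Lemma~\ref{l:query}, and take $\Delta=\max(2,\lfloor B^{1/c}\rfloor)$. We obtain $O(LB\log_B n)$ preprocessing time and $O(\log_B n)$ query time.

Now consider an arbitrary timeline. If $t\le n^2$, find the permanent edges by radix sort and replace them by at most $kn$ edges using Corollary~\ref{c:sparse}. This takes $O(m+t)$ time and preserves all answers. Since $n\le t$, the timeline is now compact.

If $t>n^2$, cut the timeline into blocks of $n^2$ versions, as in~\cite{PSS}, padding the last block. Each block is compact, and we preprocess it separately. For each pair $u,v$ and each $j$, store the number of blocks among the first $j$ for which the query about the whole block has a negative answer. By the last part of Lemma~\ref{l:query}, this table takes $O(n^2\cdot t/n^2)=O(t)$ time and space. A query consists of at most two queries inside blocks and one comparison of table entries.
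\end{proof}

\section{Lower bounds for $\fa$ queries}\label{s:lower}

Both bounds in this section hold already for queries about a single version.

\subsection{The cell-probe model}

In this model a data structure consists of $S$ cells of $w\ge\log_2S$ bits, and a query pays only for the cells it reads. Pătrașcu~\cite{Pat} proved a lower bound for reachability in subgraphs of a butterfly, and reduced that problem to the fully persistent marked ancestor problem. We lay out his reduction along a timeline. To cover all lengths $t$, we use many butterflies at once, and we give the counting argument in full.

\begin{theorem}\label{t:cell}
Fix $k\ge1$ and let $S\ge t\ge n$. Every deterministic data structure with $S$ cells for $\fe_k$ queries, or for $\fv_k$ queries, needs $\Omega(\log n/\log(Sw/t))$ probes in the worst case, even when $m=O(n)$.
\end{theorem}
\begin{proof}
Let $\Delta=2^{15}w^2\lceil S/t\rceil$, and let $d\ge0$ be the largest integer with $4kd\Delta^{d+1}\le n$. Then $d+1=\Omega(\log n/\log(Sw/t))$. One probe is always needed, so assume $d\ge1$. We show that $d/2$ probes do not suffice.

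\emph{The instance.} A \emph{butterfly} has layers $0,\ldots,d$, each a copy of $\{1,\ldots,\Delta\}^d$. Arcs lead from layer $i-1$ to layer $i$, between strings that agree outside position $i$. There is one path from each source $x$ in layer $0$ to each sink $y$ in layer $d$. Its $i$-th arc is identified by $(y_1,\ldots,y_i;x_i,\ldots,x_d)$. Take $p=\lfloor(t-1)/(d\Delta^{d+1})\rfloor$ disjoint butterflies, and let $A$ be a subset of their arcs.

We encode $A$ by a timeline of subgraphs of the complete $\Delta$-ary tree of depth $d$, whose nodes are strings. We also use one dummy edge between two extra vertices. Process the butterflies in turn, and in each enumerate the sources $x$ in the order where $x_1$ varies fastest and $x_d$ slowest.

Whenever the butterfly or the suffix $(x_i,\ldots,x_d)$ is new, refresh all tree edges at depth $i$. That is, make the edge above $y_1\ldots y_i$ present iff the arc $(y_1,\ldots,y_i;x_i,\ldots,x_d)$ belongs to $A$. If a refresh requires no change, toggle the dummy edge instead. Each arc accounts for exactly one step. Pad to $t$ versions using the dummy edge.

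For each source $x$ there is now a version, at a position independent of $A$, in which the leaf $y$ is connected to the root iff the path from $x$ to $y$ is contained in $A$. For $\fv_k$, add $k-1$ vertices permanently adjacent to all tree nodes. For $\fe_k$, add $k-1$ permanent paths of length two parallel to each tree edge. In both cases, a leaf and the root are $k$-connected iff they were connected before. Finally, add isolated vertices to reach $n$. Each source--sink path thus has a fixed query that tests whether it is contained in $A$.

\emph{Counting.} A \emph{routing} is a set of arcs forming $p\Delta^d$ disjoint source--sink paths. It has $\ell=pd\Delta^d$ arcs, where $\ell$ is even and $t/(4\Delta)\le\ell\le t$. The number of routings is $(\Delta!)^{\ell/\Delta}\ge(\Delta/e)^\ell$. A routing selects one outgoing arc at each of the $\ell$ non-sinks. So, by the AM--GM inequality, a set of $z$ arcs contains at most $(z/\ell)^\ell$ routings.

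Suppose each query makes at most $d/2$ probes. A \emph{sample} is a set of $\ell/2$ addresses together with their contents. There are at most $2^{w\ell}$ samples. A sample \emph{certifies} an arc if the query of some path through this arc, run on the sample, reads no other address and answers yes. If the memory built for $A$ agrees with a sample, then $A$ contains all arcs certified by it.

Call $A$ \emph{bad} if its memory agrees with a sample that certifies more than $3w\ell$ arcs. A uniformly random $A$ is bad with probability at most $2^{w\ell-3w\ell}\le2^{-\ell-1}$. In expectation, it contains a $2^{-\ell}$ fraction of all routings. Hence some $A$ that is not bad contains at least a $2^{-\ell-1}$ fraction of them.

The $\ell/d$ queries of a routing contained in this $A$ read at most $\ell/2$ cells in total. So all its arcs are certified by one of the $\binom{S}{\ell/2}$ samples that agree with the memory. It follows that
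\[
2^{-\ell-1}(\Delta/e)^\ell\le\binom{S}{\ell/2}(3w)^\ell\le(8eS\Delta/t)^{\ell/2}(3w)^\ell .
\]
Taking $\ell$-th roots gives $\Delta/(4e)\le3w\sqrt{8eS\Delta/t}$. Hence $\Delta\le1152e^3w^2S/t<2^{15}w^2S/t$, a contradiction.
\end{proof}

\begin{corollary}
Fix $k\ge1$ and $\epsilon>0$. Let $t\log^{1+\epsilon}n\le S\le tn$ and $\log_2S\le w\le\log^{O(1)}n$. The optimal deterministic query time with $S$ words is $\Theta(\log n/\log(S/t))$, both for $\fe_k$ and for $\fv_k$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{t:main} with $B=\Theta(S/(t\log n))$, and Theorem~\ref{t:cell}. In this range, both $\log B$ and $\log(Sw/t)$ are $\Theta(\log(S/t))$.
\end{proof}

\subsection{Shortcut graphs}

Call a graph $\Gamma$ on $V$ a \emph{$q$-shortcut graph} of a timeline if every connected component of every version induces in $\Gamma$ a subgraph of diameter at most $q$. This models data structures that confirm connectivity by following stored links between vertices of one component. Finding the right links is free.

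For example, let $t=O(n)$ and choose a representative vertex in each component stored by the connectivity structure of~\cite{KL}. Its pointers then form an $O(\log n)$-shortcut graph with $O(t\log n)$ edges. Composing the pointers over $\lfloor\log_2B\rfloor$ levels at a time gives an $O(\log_Bn)$-shortcut graph with $O(tB\log_Bn)$ edges. We show that this is best possible for every $B$. The instance uses the grid of matchings and the bit-reversal order of Pătrașcu and Demaine~\cite{PD}.

\begin{theorem}\label{t:short}
For infinitely many $n$ there is a timeline of forests with $t=\Theta(n)$ such that every $q$-shortcut graph with $S$ edges satisfies
\[
q=\Omega\left(\frac{\log n}{\log\big(2+S/(t\log n)\big)}\right).
\]
In particular, $S=O(t\log n)$ implies $q=\Omega(\log n)$.
\end{theorem}
\begin{proof}
Let $\nu=2^h\ge4$ and $V=\{0,\ldots,\nu-1\}\times\mathbb Z_\nu$, so that $n=\nu^2$. The first coordinate of a vertex is its \emph{column}. Let $\operatorname{rev}(j)$ be the number obtained by reversing the $h$ bits of $j$.

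At \emph{stage} $\tau\in[0,\nu-1]$, for each $j\in[1,\nu-1]$, join $(j-1,y)$ to $(j,y+1)$ if $\operatorname{rev}(j)\le\tau$, and to $(j,y)$ otherwise. Each component is a path with one vertex in every column. The next stage is reached by $\nu$ deletions followed by $\nu$ insertions, so $t=\Theta(n)$.

Consider two vertices in columns $a<b$, and let $\ell=b-a$. They are connected at stage $\tau$ only if the count $|\{j\in(a,b]:\operatorname{rev}(j)\le\tau\}|$, which is less than $\nu$, has one particular value. Let $2^i\le\ell<2^{i+1}$. The interval $(a,b]$ contains all residues modulo $2^i$, so its reversals meet every aligned block of $\nu/2^i$ stages. Hence the two vertices are connected in at most $2\nu/2^i\le4\nu/\ell$ stages.

Fix $B\ge1$. For a column $c$ and an edge of $\Gamma$ between columns $a<b$, define the \emph{gain} as
\[
\big|\ln(1+|a-c|)-\ln(1+|b-c|)\big| ,
\]
and the \emph{excess} as the amount, if any, by which the gain exceeds $\ln(1+B)$. If the nearer of $a,b$ is at distance $z-1$ from $c$, then the gain is at most $\ln(1+\ell/z)$. So the excess is at most $\max(0,\ln(\ell/(Bz)))$. Each $z\ge1$ arises for at most four columns $c$, and
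\[
\sum_{1\le z\le x}\ln(x/z)=\ln\frac{x^{\lfloor x\rfloor}}{\lfloor x\rfloor!}\le x .
\]
Thus the excess of one edge, summed over all columns $c$, is at most $4\ell/B$.

Take a stage and a vertex $u$, say in column $c$. Its component contains a vertex at least $(\nu-1)/2$ columns away. The two are joined by a path of at most $q$ edges of $\Gamma$ inside the component, and the gains along this path sum to at least $\ln(\nu/2)$. So the edges of $\Gamma$ inside the component have total excess at least $\ln(\nu/2)-q\ln(1+B)$ with respect to $c$.

Sum this over all $\nu n$ choices of the stage and of $u$. An edge within one column contributes nothing, and any other edge contributes at most $(4\nu/\ell)(4\ell/B)=16\nu/B$. Therefore
\[
\ln(\nu/2)-q\ln(1+B)\le\frac{16S}{Bn}.
\]
For $B=1+32S/(n\ln(\nu/2))$ this gives $q\ge\ln(\nu/2)/(2\ln(1+B))$, as required.
\end{proof}

\section{Open problems}\label{s:open}

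With $\Theta(t\log n)$ words of logarithmic size, the best query time lies between $\Omega(\log n/\log\log n)$ and $O(\log n)$. Theorem~\ref{t:short} suggests that the upper bound is right, but it does not apply to arbitrary data structures. We know of no cell-probe lower bound of this strength for any explicit static problem with polynomially many queries.

Our lower bounds concern space. Can the preprocessing time be reduced to $O(m)+o(t\log n)$ if polylogarithmic query time is allowed?

Finally, the constants in Lemmas~\ref{l:kor}, \ref{l:pieces} and~\ref{l:regions} depend at least exponentially on $k$. Does Theorem~\ref{t:main} hold with polynomial dependence on $k$?

\end{document}
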